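\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\Chat}{\widehat{\mathbb{C}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Quadrature Domains of Prescribed Conformal Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gustafsson, every $n$-connected planar domain without point boundary components is conformally equivalent to a quadrature domain. We determine how many nodes this takes if the order is to be bounded in terms of $n$: for $n\geq5$ the answer is exactly $2n-5$. We also find an open set of conformal types on which the least possible order is exactly $2n-4$, about four times what topology alone requires. As these conformal types degenerate, the Schwarz reflections of the optimal domains converge to Nielsen maps of circle packings.
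\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview.}

\begin{definition}
A bounded domain $D\subset\mathbb C$ is a \emph{quadrature domain} if there are distinct points $a_1,\dots,a_\nu\in D$ and constants $c_{jl}$, with $c_{j,m_j-1}\neq0$, such that
\[ \int_D h\,dA=\sum_{j=1}^{\nu}\sum_{l=0}^{m_j-1}c_{jl}\,h^{(l)}(a_j) \]
for every integrable holomorphic $h$ on $D$. The $a_j$ are the \emph{nodes} of $D$, and $\sum m_j$ is its \emph{order}.
\end{definition}

Equivalently, the identity map of $\partial D$ extends to an anti-meromorphic map of $D$, the \emph{Schwarz reflection} \cite{AS76}.

A disc is a quadrature domain of order one. So the Riemann mapping theorem represents every simply connected conformal type of hyperbolic domain by the simplest quadrature domain. Gustafsson \cite{Gus83} proved that every finitely connected conformal type without punctures is also represented by a quadrature domain. This has been developed into a multiply connected substitute for the Riemann mapping theorem in \cite{Bel05}, \cite{BGS11}, \cite{Bel13}, and one may even ask for a single node \cite{Bel05}. These constructions proceed by approximation, and give no control of the order.

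In the other direction, Lee and Makarov \cite{LM16} proved that a quadrature domain of order $d\geq3$ has connectivity $n\leq2d-4$ (see \cite{RM25} for a refinement). This is sharp, as the following example of Sakai and Gustafsson shows (see \cite{Gus88}, \cite{LM16}).

\begin{example}\label{packing_example}
Take $d$ disjoint discs whose tangency graph is a triangulation of the sphere. A short run of Hele-Shaw flow merges them into a quadrature domain of order $d$ and connectivity $2d-4$.
\end{example}

Thus order $\lceil n/2\rceil+2$ suffices for \emph{some} $n$-connected conformal types. We are interested in all of them:

\vspace{2mm}
\noindent\emph{How many nodes, and how large an order, does it take to represent every conformal type of a given connectivity?}
\vspace{2mm}

We answer the question for the number of nodes, when the order is required to stay bounded (Theorem \ref{thmA}). For the order itself we find the exact answer on an open set of conformal types (Theorem \ref{thmB}). The extremal conformal types are dual to Example \ref{packing_example}. They lie near packings with a \emph{trivalent} tangency graph, where $n$ holes come with $2n-4$ discs. No cheaper quadrature domain can imitate such a packing, and the cheapest ones are forced to look like one (Theorem \ref{thmC}).

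\subsection{Definitions and Notation.}

An \emph{$n$-connected domain} will always mean a planar domain with $n$ boundary components, none of them a point. We regard it as the interior of a compact bordered Riemann surface $\overline\Omega$. Its double $X=\overline\Omega\cup\iota\Omega$ is a compact Riemann surface of genus $n-1$ with an anti-holomorphic involution $\iota$. We use the following dictionary throughout.

\begin{thm}[Gustafsson \cite{Gus83}]\label{dictionary}
Let $f$ map $\Omega$ conformally onto a bounded domain $D$. Then $D$ is a quadrature domain if and only if $f$ extends to a meromorphic function on $X$. In that case the order of $D$ is $\deg f$, the nodes are the points $f(\iota P)$ with $P$ a pole of $f$, and the Schwarz reflection is $f\circ\iota\circ f^{-1}$.
\end{thm}

\begin{notation}
A \emph{model} of $\Omega$ is a quadrature domain conformally equivalent to $\Omega$, and $\ord(\Omega)$ is the least order of a model. We write $\nu(n)$ for the least $\nu$ with the following property: there is an $M$ such that every $n$-connected domain has a model with at most $\nu$ nodes and order at most $M$.
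\end{notation}

\begin{definition}\label{thin_defn}
Let $G$ be a $3$-connected trivalent plane graph with $n$ faces, hence with $2n-4$ vertices and $3n-6$ edges. For each vertex $v$ take a copy $S_v$ of the Riemann sphere $\Chat$, with upper half-plane $H_v$. Mark three points of $\partial H_v$, one for each edge at $v$, in the cyclic order of these edges. At each marked point fix a M\"obius coordinate that vanishes there and preserves the upper half-plane, scaled so that the three closed unit discs are disjoint.

Let $t=(t_e)\in(0,1)^{3n-6}$. For each edge $e$, with coordinates $z,w$ at its two ends, delete the discs $|z|\leq t_e$ and $|w|\leq t_e$, and glue the remaining parts of the unit discs by $zw=-t_e$. The half-planes join up to an $n$-connected domain $\Omega_t$, and the spheres to its double $X_t$.
\end{definition}

\begin{rem}
Such graphs exist for every $n\geq4$: start with the tetrahedron and truncate vertices. The $t_e$ are plumbing coordinates, so the domains $\Omega_t$ with $t$ small fill an open subset of the $(3n-6)$-dimensional moduli space of $n$-connected domains.
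\end{rem}

\subsection{Statement of Main Results}

\begin{thmx}\label{thmA}
For $n\geq5$ we have $\nu(n)=2n-5$. More precisely:
\begin{enumerate}
\item There is $M(n)$ such that every $n$-connected domain has a model with at most $2n-5$ nodes and order at most $M(n)$.
\item For every $M$, and all sufficiently small $t$, each model of $\Omega_t$ of order at most $M$ has at least $2n-5$ nodes.
\end{enumerate}
\end{thmx}

In particular, the orders of one-node models cannot be bounded in terms of $n$.

\begin{thmx}\label{thmB}
For $n\geq4$ and all sufficiently small $t$, we have $\ord(\Omega_t)=2n-4$.
\end{thmx}

For comparison, every double carries meromorphic functions of degree at most $n/2+1$, and Ahlfors maps of degree $n$. The extra cost in Theorem \ref{thmB} is therefore due to univalence. To state the last result, recall that the \emph{Nielsen map} of a family of disjoint round discs acts on each disc as reflection in its boundary \cite{LLMM23}.

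\begin{thmx}\label{thmC}
Let $t_k\to0$, and let $D_k$ be a model of $\Omega_{t_k}$ of order $2n-4$. Along a subsequence, and after conjugation by M\"obius maps, the Schwarz reflections of $D_k$ converge locally uniformly on $\bigcup_vB_v$ to the Nielsen map of a family of disjoint round discs $B_v$. The discs are indexed by the vertices of $G$, and $B_u$ is tangent to $B_v$ whenever $uv$ is an edge.
\end{thmx}

\begin{rem}
We do not determine the maximum of $\ord(\Omega)$ over all $n$-connected domains. It lies between $2n-4$ and $M(n)$, and our $M(n)$ comes from a compactness argument and is not effective. For $n=3,4$ our upper bound on $\nu(n)$ is $2n-4$.
\end{rem}

Section \ref{univ_sec} gives a test for univalence on a nearly pinched domain. Section \ref{lower_sec} contains the lower bounds and the proof of Theorem \ref{thmC}, and Section \ref{packing_sec} completes the proof of Theorem \ref{thmB}. Part (1) of Theorem \ref{thmA} occupies Sections \ref{limit_sec} and \ref{count_sec}.

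The lower bounds are in the spirit of the ring lemma of Rodin and Sullivan \cite{RS87}. Building quadrature domains from touching discs is an old idea \cite{Gus88}, \cite{CM04}, \cite{LM16}; what we add is exact control of the conformal type. We obtain it by opening nodes, as Traizet \cite{Tra16} did for horosphere packings, and by a dimension count of the kind used for limit linear series \cite{EH86}.

\section{Univalence near a pinched domain}\label{univ_sec}

We begin by generalizing Definition \ref{thin_defn}.

\begin{notation}\label{plumbing}
Let $Y$ be a compact Riemann surface, possibly disconnected, with an anti-holomorphic involution $\iota$. Let $Y^+$ be a closed half of $Y$, so that $Y=Y^+\cup\iota Y^+$ and $Y^+\cap\iota Y^+=\partial Y^+$ is the fixed set of $\iota$. The components of $Y^+$ are called \emph{pieces}. Finitely many \emph{marked points} of $Y^+$ are grouped in pairs. The two points of a pair have local coordinates $z,w$, and all the closed unit discs are disjoint. There are two kinds of pairs.
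\begin{enumerate}
\item In a \emph{boundary pair} both points lie on $\partial Y^+$. In each coordinate $\iota$ is complex conjugation and $Y^+$ is the upper half-disc. We glue by $zw=-t$, with $t>0$.
\item In an \emph{interior pair} both discs lie in the interior of $Y^+$. We glue by $zw=t$, with $t\in\mathbb C\setminus\{0\}$. We glue the mirror discs by $z^*w^*=\bar t$, where $z^*:=\overline{z\circ\iota}$ and $w^*:=\overline{w\circ\iota}$.
\end{enumerate}
The glued annuli are called \emph{necks}. We assume that the result is the double of an $n$-connected domain. A \emph{cluster} is a maximal set of pieces connected by boundary pairs. Each boundary curve of the domain runs along one cluster.

We consider sequences $\Omega_k$, with doubles $X_k$, for which all the parameters $t$ tend to $0$. We allow $X_k$ to be built using a complex structure $J_k$ on $Y$. The $J_k$ must converge smoothly to the given structure, agree with it on the coordinate discs, and keep $\iota$ anti-holomorphic.
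\end{notation}

\begin{rem}\label{laurent}
A holomorphic function on a neck has a Laurent decomposition
\begin{equation}\label{decomp} f=c+A(z)+B(w),\qquad A(0)=B(0)=0. \end{equation}
The coefficients of $A$ are Cauchy integrals over a fixed circle $|z|=\rho$, those of $B$ over $|w|=\rho$, and $c$ is the mean over either circle. Thus if $f_k$ converges on both circles, then $c_k$, $A_k$, $B_k$ converge, and the limits on the two sides are $c+A$ and $c+B$.
\end{rem}

\begin{definition}\label{contact_defn}
Germs $A=a_1z+a_2z^2+\cdots$ and $B=b_1w+b_2w^2+\cdots$ with $a_1\neq0$ form a \emph{strict contact} if
\[ \lambda:=b_1/a_1<0\qquad\text{and}\qquad \im(a_2/a_1)>\lambda^{-2}\im(b_2/a_1). \]
This says that the images of two small upper half-discs touch from opposite sides, and that their boundary arcs separate quadratically. The condition is conformally invariant in the target, so it also makes sense at $\infty$.

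An \emph{embedding} of a cluster is a locally injective meromorphic function, defined near its pieces, which is injective on these pieces with one exception: the two points of each boundary pair have the same image, and form a strict contact there.
\end{definition}

\begin{lem}\label{neck_lemma}
Let $f_k=c_k+A_k(z)+B_k(w)$ on the neck $zw=-t_k$. Suppose that $A_k,B_k$ converge uniformly near $0$ to a strict contact, and that
\begin{equation}\label{tangency} \im\frac{B_k'(0)}{A_k'(0)}=o(\sqrt{t_k}). \end{equation}
Then there is $\delta>0$ such that, for large $k$, the map $f_k$ is injective on the real points of the neck with $|z|,|w|\leq\delta$.
\end{lem}

\begin{proof}
Normalize so that $c_k=0$ and $A_k'(0)=1$, and write
\[ f_k=z+\alpha_kz^2+(\lambda_k+i\eta_k)w+\beta_kw^2+\cdots,\qquad \lambda_k,\eta_k\in\mathbb R. \]
Let $\alpha,\beta,\lambda$ be the limits of $\alpha_k,\beta_k,\lambda_k$. The real points form two arcs, $z>0$ and $z<0$. Since $zw<0$ and $\lambda<0$, the function $\re f_k=z+\lambda_kw+O(z^2+w^2)$ has the sign of $z$ when $\delta$ is small. So the two arcs have disjoint images.

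Choose $\kappa$ with $\lambda^{-2}\im\beta<\kappa<\im\alpha$, and put $y_k:=\im f_k-\kappa(\re f_k)^2$. Along the arcs $z\,d/dz=z\partial_z-w\partial_w$, and this operator kills $zw$. Hence
\[ z\frac{dy_k}{dz}=2(\im\alpha_k-\kappa)z^2+2(\kappa\lambda_k^2-\im\beta_k)w^2-\eta_kw+O(|z|^3+|w|^3), \]
uniformly in $k$. By \eqref{tangency}, $|\eta_kw|=o(|zw|^{1/2}|w|)=o(z^2+w^2)$. So the right side is positive for small $\delta$ and large $k$, and $y_k$ is strictly monotone on each arc.
\end{proof}

\begin{rem}\label{invariance}
Composing $f_k$ with a fixed M\"obius map, finite at the contact point, changes $B_k'(0)/A_k'(0)$ by $O(t_k)$. It therefore preserves \eqref{tangency}.
\end{rem}

\begin{prop}\label{jordan}
Let $\Phi$ be an embedding of a cluster $C$ which is finite on $\partial C$. Suppose that holomorphic functions $f_k$ converge to $\Phi$ near $\partial C$, locally uniformly off the marked points. Suppose also that they are holomorphic, and satisfy \eqref{tangency}, on the part $|z|,|w|\leq\rho$ of each boundary neck of $C$, for some fixed $\rho>0$.

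Then for large $k$ each boundary curve of $\Omega_k$ along $C$ is mapped injectively onto a Jordan curve. If $\Phi$ has a pole in $C$, all these Jordan curves are negatively oriented. Otherwise exactly one of them is positively oriented.
\end{prop}

\begin{proof}
Suppose that $f_k(x_k)=f_k(x_k')$ for distinct points $x_k,x_k'$ of these curves, for infinitely many $k$. Along a subsequence, each of $x_k,x_k'$ tends to an unmarked point of $\partial C$ or to a boundary pair. By Remark \ref{laurent} the values of $f_k$ tend to the corresponding values of $\Phi$, so the two limits agree. At an unmarked point this contradicts the local injectivity of $\Phi$. At a pair it contradicts Lemma \ref{neck_lemma}.

The image curves converge uniformly to the boundary cycles of the components of $\Chat\setminus\Phi(C)$, each traversed with its component on the right. The cycle of a bounded component has winding number $-1$ about the points of that component. The cycle of a component containing $\infty$ has winding number $+1$ about the interior points of $\Phi(C)$. These winding numbers persist for large $k$ and determine the orientations.
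\end{proof}

\begin{lem}\label{argument}
Let $f$ be holomorphic on $\overline\Omega$ and injective on each boundary curve. If exactly one image curve is positively oriented, then $f$ is univalent on $\Omega$.
\end{lem}

\begin{proof}
The number of preimages of a point off $f(\partial\Omega)$ is the sum of the winding numbers, which is at most $1$. Since $f$ is open, it is injective.
\end{proof}

\section{Lower bounds}\label{lower_sec}

In this section $G$ is as in Definition \ref{thin_defn} and $t_k\to0$. We let $f_k$ be meromorphic on $X_{t_k}$, univalent on $\Omega_{t_k}$, and of degree at most $M$.

\begin{lem}\label{montel}
Let $Z\subset\Chat$ be finite, and let $g_k$ be meromorphic and at most $M$-valent on domains exhausting $\Chat\setminus Z$. Then a subsequence converges, locally uniformly off a finite set, to a rational map or a constant. If the $g_k$ omit $0$ and $\infty$, the convergence holds on all of $\Chat\setminus Z$.
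\end{lem}

\begin{proof}
Pass to a subsequence along which the preimages of $0,1,\infty$ converge, and apply Montel's theorem away from their limits. A non-constant limit is at most $M$-valent by Hurwitz's theorem, and so it is rational by Picard's theorem. For the last claim, apply the maximum principle to $g_k$ or $1/g_k$ on small discs.
\end{proof}

The next proposition says that all the vertices of $G$ are seen at the same scale. The reason is that a neck fills half of any annulus that it crosses.

\begin{prop}\label{same_scale}
Along a subsequence there are M\"obius maps $T_k$ such that, on each $S_v$, the maps $g_k:=T_k\circ f_k$ converge locally uniformly off a finite set to a non-constant rational map $R_v$. Each $R_v$ is univalent on $H_v$, and the sets $R_v(H_v)$ are pairwise disjoint.
\end{prop}

\begin{proof}
Fix a vertex $u$, and choose $T_k$ so that $g_k$ takes the values $0,1,\infty$ at three fixed points of $H_u$. Lemma \ref{montel} gives limits $R_v$. Univalent maps with this normalization have univalent limits, so $R_u$ is not constant. Once we know that no $R_v$ is constant, the last sentence of the proposition follows from Hurwitz's theorem.

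Suppose that some $R_v$ is constant. After a fixed M\"obius map we may assume that this constant is $0$, and that no limit is identically $\infty$. The set $W:=\{v:R_v\equiv0\}$ is non-empty and does not contain $u$. Since $G$ is $3$-connected, there are three edges joining $W$ to its complement. Truncate their necks at circles $|z|=r$ and $|w|=r$ that avoid the exceptional points of the convergence, and the zeros and poles of the non-zero limits.

On each of these three necks, let $\mu_k(s)$ be the mean of $\log|g_k|$ over $|z|=e^s$. By Jensen's formula $\mu_k$ is continuous and piecewise linear. Its slope is the winding number of $g_k$ about $0$, and has total variation at most $2M$. At the end of the neck lying in $W$ we have $\mu_k\to-\infty$. At the other end $\mu_k$ and its slope stay bounded. Hence the slopes are bounded throughout.

The three functions $\mu_k$ have at most $3(2M+2)$ corners and endpoints in total, and their ranges share an interval whose length tends to $\infty$. So we can choose $\ell_k$ in this interval whose distance from the values at all corners and endpoints tends to $\infty$. On each neck pick $s_k$ with $\mu_k(s_k)=\ell_k$. The slope at $s_k$ is not zero. Since it is bounded, the distance from $s_k$ to every corner and endpoint tends to $\infty$. Therefore the functions
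\[ \xi\mapsto e^{-\ell_k}g_k(e^{s_k}\xi) \]
omit $0$ and $\infty$ on annuli exhausting $\mathbb C\setminus\{0\}$. The logarithms of their moduli have mean zero on the unit circle. By Lemma \ref{montel}, they converge along a subsequence to $c\,\xi^j$, with $c\neq0$ and $j\neq0$.

The image of the upper half-plane under $c\,\xi^j$ contains an open half-plane bounded by a line through $0$. Two of the three half-planes so obtained share a point $y$. By Hurwitz's theorem, $g_k$ then takes the value $e^{\ell_k}y$ in the upper halves of two different necks. This contradicts univalence on $\Omega_{t_k}$.
\end{proof}

\begin{prop}\label{lower}
Let $n\geq4$ and $M\geq1$. For all sufficiently small $t$, every model of $\Omega_t$ of order at most $M$ has order at least $2n-4$ and at least $2n-5$ nodes.
\end{prop}

\begin{proof}
By Theorem \ref{dictionary} it suffices to prove the corresponding bounds for $f_k$ along a subsequence, and we take the one from Proposition \ref{same_scale}. A generic value is taken by $g_k$ near each of its preimages under each $R_v$. So for large $k$,
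\begin{equation}\label{degree} \deg f_k\geq\sum_v\deg R_v\geq2n-4. \end{equation}

The poles of $f_k$ are the solutions of $g_k=a_k$, where $a_k:=T_k(\infty)$. We may assume that $a_k\to a$. After a fixed M\"obius map, we may also assume that $a$ and the values of the $R_v$ at the marked points are finite. For each $v$ choose $q_v\in S_v$ with $R_v(q_v)=a$.

If $q_v$ is unmarked, let $U_v$ be a small disc about it. If $q_v$ is marked, let $U_v$ be the corresponding neck, truncated at a small radius. In both cases $g_k-a_k$ has positive total winding number along $\partial U_v$ for large $k$. So $U_v$ contains a pole of $f_k$.

The sets $U_v$ are disjoint, except that $U_u=U_v$ when $q_u$ and $q_v$ form a pair. If $q_v$ is marked, the image under $R_v$ of a small upper half-disc at $q_v$ contains a sector at $a$ of angle greater than $2\pi/3$. These images are disjoint, so at most two of the $q_v$ are marked. Thus there are at least $2n-5$ disjoint sets $U_v$.
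\end{proof}

This proves part (2) of Theorem \ref{thmA} and the lower bound in Theorem \ref{thmB}.

\vspace{2mm}
\noindent\emph{Proof of Theorem \ref{thmC}.}
Here equality holds in \eqref{degree}. So each $R_v$ is a M\"obius map, and the $B_v:=R_v(H_v)$ are disjoint round discs. Fix a generic $c\in\mathbb C$, and a small disc about each point $R_v^{-1}(c)$. For large $k$, every value near $c$ is taken by $g_k$ in each of these $2n-4$ discs, and hence nowhere else. So $1/(g_k-c)$ is uniformly bounded outside them.

It follows that $g_k\to R_v$ locally uniformly off the marked points. By Remark \ref{laurent}, it also follows that $R_u$ and $R_v$ agree at the two ends of each edge $uv$. Thus $B_u$ and $B_v$ are tangent. Finally, on compact subsets of $B_v$ we have $g_k\circ\iota\circ g_k^{-1}\to R_v\circ\iota\circ R_v^{-1}$, which is reflection in $\partial B_v$. \qed

\section{Opening a circle packing}\label{packing_sec}

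We now construct a model of $\Omega_t$ of order $2n-4$. By Koebe's theorem \cite{Koe36} there are disjoint round discs $B_v\subset\mathbb C$ whose tangency graph is the plane graph $G$. Let $R_v$ be the M\"obius map of $H_v$ onto $B_v$ that sends the three marked points to the three tangency points. Its pole lies in the lower half-plane. Together the $R_v$ form an embedding in the sense of Definition \ref{contact_defn}.

\begin{construction}\label{opening}
For a marked point $p$, write $z_p$ for its coordinate, $p'$ for its partner, and $t_p=t_{p'}$ for the parameter of its edge. Fix $r<1$ so small that no $R_v$ has its pole in a disc $|z_p|\leq r$. Let $\mathcal H$ be the Banach space of bounded holomorphic functions on $r\mathbb D$ that vanish at $0$.

Given M\"obius maps $m_v$ near $R_v$ and functions $h_p\in\mathcal H$, put
\[ f_v:=m_v+\sum_{p\in S_v}h_p(-t_p/z_p),\qquad \phi_p:=f_v-h_p(-t_p/z_p)\quad(p\in S_v). \]
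We regard $\phi_p$ as a holomorphic function of $z_p\in r\mathbb D$. Consider the equations
\begin{equation}\label{linear} h_p=\phi_{p'}-\phi_{p'}(0)\qquad\text{for all } p. \end{equation}
They have the form $h=h^0(m)+K_th$, where $K_t$ is linear and $\|K_t\|=O(|t|)$ by the Schwarz lemma. So for small $t$ they have a unique solution. It is holomorphic in $(m,t)$ near $(R,0)$, and $\phi_p=m_v$ when $t=0$. For each edge $e$, with ends $p$ and $p'$, define
\[ \Psi_e(m,t):=\left(\phi_{p'}(0)-\phi_p(0),\ \im\frac{\phi_{p'}'(0)}{\phi_p'(0)}\right)\in\mathbb C\times\mathbb R. \]
Then $\Psi=(\Psi_e)$ is real analytic, and $\Psi(R,0)=0$.
\end{construction}

The following is a form of the independence of the tangency conditions in a disc packing (compare \cite{CGT19}).

\begin{prop}\label{onto}
The derivative of $m\mapsto\Psi(m,0)$ at $m=R$ is surjective.
\end{prop}

\begin{proof}
A variation of $R_v$ has the form $\xi_v\circ R_v$, where $\xi_v$ is a polynomial of degree at most two. The values of $\xi_v$ at the three tangency points of $B_v$ are arbitrary. Let $e$ be an edge with $p\in S_u$ and $p'\in S_v$. Let $c_e$ be its tangency point, and $\lambda_e<0$ the ratio from Definition \ref{contact_defn}. The variation of $\Psi_e$ is
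\[ \bigl(\xi_v(c_e)-\xi_u(c_e),\ \lambda_e\im(\xi_v'(c_e)-\xi_u'(c_e))\bigr). \]
The first components can clearly be prescribed. It remains to prescribe the second components while keeping the first ones zero.

Let $o_v$ and $r_v$ be the centre and radius of $B_v$, and let $N_e$ be the unit vector pointing from $o_u$ to $o_v$. Choose real numbers $x_e$, and set $\xi_u(c_e)=\xi_v(c_e)=ix_eN_e$ for every edge. Each $\xi_v$ is tangent to $\partial B_v$ at three points, hence everywhere. So $\xi_v(z)=i(z-o_v)\omega(z)$ with $\omega$ real on $\partial B_v$, and differentiation gives $\im\xi_v'=\omega$ there. Thus $\im\xi_u'(c_e)=x_e/r_u$ and $\im\xi_v'(c_e)=-x_e/r_v$. The second component is $-\lambda_e(1/r_u+1/r_v)x_e$, which is arbitrary.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmB}.}
By the implicit function theorem, for all small $t$ there is $m(t)$ with $\Psi(m(t),t)=0$, and $m(t)\to R$ as $t\to0$. By \eqref{linear}, the functions $f_u$ and $f_v$ at the two ends of a neck both equal
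\[ \phi_p(0)+h_{p'}(z_p)+h_p(z_{p'}) \]
there. So the $f_v$ define a meromorphic function $f_t$ on $X_t$. It has one simple pole in each lower half-plane and no other poles, so its degree is $2n-4$.

As $t\to0$ we have $f_t\to R_v$ on each $S_v$, off the marked points. The left side of \eqref{tangency} vanishes because $\Psi=0$. By Proposition \ref{jordan} and Lemma \ref{argument}, $f_t$ is univalent on $\Omega_t$ for all small $t$. Theorem \ref{dictionary} now gives $\ord(\Omega_t)\leq2n-4$. The reverse inequality is Proposition \ref{lower}. \qed

\section{Models of a degenerating sequence}\label{limit_sec}

We turn to arbitrary conformal types. We use two known results. The first is the compactness of the moduli space of stable real curves \cite{Sep91}, \cite{Liu02}, stated in plumbing coordinates \cite{HK14}.

\begin{thm}\label{compactness}
Every sequence of $n$-connected domains, $n\geq3$, has a subsequence of the form described in Notation \ref{plumbing}, provided we allow a third kind of pair: an interior point $p$ of $Y^+$ paired with $\iota p$, and glued by $zz^*=s$ with $s>0$. Moreover, each component of $Y$ has negative Euler characteristic once the marked points and their mirror images are removed.
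\end{thm}

The second is Runge's theorem with interpolation on a compact surface \cite{Roy67}.

\begin{thm}\label{runge}
Let $K$ be a compact set with connected complement in a compact connected Riemann surface. Let $P\notin K$, and let $\Phi$ be meromorphic near $K$. Then there are meromorphic functions $F$, with no pole outside $K$ except $P$, such that $F-\Phi$ is holomorphic and arbitrarily small on $K$. We may require $F-\Phi$ to vanish to a given order at finitely many given points of $K$.
\end{thm}

Fix a sequence $\Omega_k$ as in Theorem \ref{compactness}, and call its pieces \emph{essential}. A pair of the third kind represents a boundary curve that shrinks to a point. We eliminate each such pair by adding an \emph{auxiliary} piece, the disc $|w|\leq2$, with the point $w=0$ paired with $p$ and glued by $zw=2\sqrt s$. We are then in the setting of Notation \ref{plumbing}.

Since $\Omega_k$ is planar, every piece is a sphere or a planar bordered surface, and the interior pairs join the clusters in a tree. A sphere is a cluster by itself.

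\begin{prop}\label{embed}
Every cluster has an embedding.
\end{prop}

\begin{proof}
This is clear for a sphere. Otherwise, gluing the boundary pairs of the cluster gives a planar surface. Draw it in $\Chat$, and replace each neck by caps of two tangent round discs. This gives an orientation-preserving smooth immersion of a neighborhood of the pieces which has all the properties of an embedding, except that it is holomorphic only near the boundary pairs.

The complex structure of $Y$ pushes forward to a neighborhood of the image. There is no conflict near the contact points, since the push-forward from either side is the standard structure. Extend it to a smooth complex structure on $\Chat$, and compose the immersion with a uniformizing map. This map is conformal near the contact points, so the contacts remain strict.
\end{proof}

\begin{construction}\label{setup}
Choose a cluster with non-empty boundary as the \emph{root} of the tree. Each interior pair $(p,e)$ then consists of an \emph{exit} $p$, in the cluster nearer the root, and the \emph{entry} $e$ of the next cluster. We use the coordinate $z$ at $p$ and $w$ at $e$. After passing to a subsequence, $\bar t/t$ converges to some $\theta$ for each interior pair.

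Choose an embedding $\Phi_C$ of each cluster $C$. We take it finite on the root, and with its pole at the entry otherwise. For each boundary pair, let $\lambda<0$ be the ratio that this embedding gives in Definition \ref{contact_defn}.

Next, declare each piece \emph{rigid} or \emph{flexible}, subject to two rules.
\begin{enumerate}[label=(\roman*)]
\item A rigid piece is a disc that contains an entry and no exit, and that $\Phi_C$ maps onto a round disc of $\Chat$.
\item Each boundary pair has at least one point on a flexible piece.
\end{enumerate}
For each flexible piece $v$ choose a point $P_v$ in the interior of $\iota v$, outside the coordinate discs. Put $\Delta:=M\sum_vP_v$, where $M$ is a large integer.
\end{construction}

\begin{notation}\label{spaces}
Let $L_k$ be the space of meromorphic functions on $X_k$ whose poles are bounded by $\Delta$, and for which $B'(0)=\lambda A'(0)$ in \eqref{decomp} on every boundary neck.

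Let $L_\infty$ be the space of meromorphic functions $F$ on $Y$ whose poles are bounded by $\Delta+\sum_e(e+\iota e)$, the sum being over the entries, and which satisfy the following conditions. At each boundary pair $(p,p')$,
\begin{equation}\label{bdry} F(p')=F(p),\qquad F'(p')=\lambda F'(p). \end{equation}
At each interior pair $(p,e)$,
\begin{equation}\label{inter}
\begin{gathered}
F=\frac{F'(p)}{w}+O(w)\ \text{ at } e,\qquad F=\frac{\theta F'(\iota p)}{w^*}+O(1)\ \text{ at }\iota e,\\
F(\iota p)=F(p).
\end{gathered}
\end{equation}
All derivatives are taken in the given coordinates.
\end{notation}

\begin{prop}\label{target}
If $M$ is large, then $L_\infty$ contains a function $F$ that restricts to an embedding of every cluster. It is finite on the root, and has its pole at the entry of every other cluster.
\end{prop}

\begin{proof}
Working away from the root, compose the $\Phi_C$ with affine maps so that they satisfy the first condition in \eqref{inter}. This does not change the numbers $\lambda$.

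On a sphere of $Y^+$ put $F=\Phi_C$. On its mirror image, let $F$ be a rational function with no pole except $P_v$, and with $F(\iota p)=\Phi_C(p)$ and $F'(\iota p)=0$ for each exit $p$. On the double of a rigid piece, let $F$ be the extension of $\Phi_C$ by reflection. It has degree one, so the entry is its only pole.

Let $v$ be a flexible piece with boundary. Consider the function equal to $\Phi_C$ near $v$, and to the constant $\Phi_C(p)$ near $\iota p$ for each exit $p\in v$. Apply Theorem \ref{runge} on $v\cup\iota v$, with $P=P_v$, and with $K$ the union of a closed neighborhood of $v$ and small discs about the points $\iota p$. Require the error to vanish to third order at the marked points and at the points $\iota p$. Then \eqref{bdry} and \eqref{inter} hold.

A small perturbation of an embedding that preserves the $2$-jets at the boundary pairs is again an embedding. So $F$ is as required when the error is small.
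\end{proof}

\begin{prop}\label{dimension}
Let $b$ be the number of boundary pairs, and $N:=\deg\Delta+2-n-b$. Then $\dim L_k\geq N$. If $M$ is large, then $\dim L_\infty=N$.
\end{prop}

\begin{proof}
The first claim follows from the Riemann--Roch theorem in genus $n-1$. Let $m$ be the number of interior pairs, and let $g_i$ be the genera of the components of $Y$. Comparing Euler characteristics gives $2-n=\sum(1-g_i)-b-2m$. Every component of positive genus contains a point $P_v$. So for large $M$, the functions on $Y$ with the allowed poles form a space of dimension $\deg\Delta+2m+\sum(1-g_i)$. The relations \eqref{bdry} and \eqref{inter} impose $2b+4m$ linear conditions. If these are independent, the dimension left is $N$.

To prove independence, we solve the conditions with arbitrary inhomogeneous terms, one cluster at a time, starting from the root. On a sphere of $Y^+$ the two conditions at the entry determine $F$. On the double of a rigid piece, the three conditions at $e$ and $\iota e$ determine $F$. Every other component of $Y$ contains a point $P_v$. For large $M$, the Riemann--Roch theorem lets us prescribe on such a component all the Laurent coefficients that occur in \eqref{bdry} and \eqref{inter}. By rules (i) and (ii), each remaining condition of the cluster can be met by choosing one of these coefficients, a different one for each condition.
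\end{proof}

We now show that $L_\infty$ is the limit of the spaces $L_k$, when each cluster is viewed at its own scale.

\begin{notation}
Let $\tau_C$ be the product of the parameters $t$ over the interior pairs on the path from the root to $C$. For $f\in L_k$, let $c_C(f)$ be the constant term in \eqref{decomp} on the neck at the entry of $C$. For the root put $\tau_C=1$ and $c_C=0$. On the pieces of $C$ and their mirror images, define
\[ \hat f:=\frac{f-c_C(f)}{\tau_C}. \]
\end{notation}

\begin{prop}\label{approx}
Let $M$ be large and $F\in L_\infty$. Along a subsequence there are $f_k\in L_k$ such that $\hat f_k\to F$, locally uniformly off the marked points, their mirror images and the points $P_v$.
\end{prop}

\begin{proof}
Remove from $Y$ the coordinate discs of radius $1/2$, their mirror images, and small discs about the $P_v$. Call the remaining compact set $Y_0$. Give $L_k$ the norm $\|\hat f\|_{L^2(Y_0)}$, using a fixed area form. We claim that if $f_k\in L_k$ have bounded norms, then a subsequence of $\hat f_k$ converges, in the stated sense, to an element of $L_\infty$.

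The $\hat f_k$ are locally bounded in the interior of $Y_0$. Near $P_v$ they are controlled by the maximum principle, since their poles have order at most $M$. On boundary necks Remark \ref{laurent} applies, and gives \eqref{bdry} in the limit.

Consider an interior pair leading from $C$ to $C'$, so that $\tau_{C'}=\tau_Ct$. On its neck write
\[ f_k=c+\tau_C\sum_{j\geq1}a_jz^j+\tau_{C'}\sum_{j\geq1}b_jw^j. \]
Cauchy's estimates for $\hat f_k$ on $|z|=3/4$ and $|w|=3/4$ give $|a_j|,|b_j|=O((4/3)^j)$, uniformly in $k$. On the side of $C$ and the side of $C'$ we have, respectively,
\[ \hat f_k=\text{const}+\sum a_jz^j+t\sum b_j(t/z)^j,\qquad \hat f_k=\sum a_jt^{j-1}w^{-j}+\sum b_jw^j. \]
So $\hat f_k$ is locally bounded on both punctured discs. Any limit is holomorphic at $p$ and satisfies the first condition in \eqref{inter}.

The same computation on the mirror neck gives the second condition, since $z^*w^*=\bar t$ and $\bar t/t\to\theta$. Let $c^*$ be the constant term of $f_k$ on that neck. Then $(c^*-c)/\tau_{C'}$ is the mean of $\hat f_k$ over $|w^*|=3/4$, so it is bounded. Hence $(c^*-c)/\tau_C\to0$, which is the third condition. Montel's theorem now proves the claim.

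By Proposition \ref{dimension} we can choose $N$ orthonormal elements in each $L_k$. Along a subsequence they converge, uniformly on $Y_0$, to $N$ orthonormal elements of $L_\infty$. These form a basis of $L_\infty$, and we take for $f_k$ the linear combination that corresponds to $F$.
\end{proof}

\begin{thm}\label{models}
Along a subsequence, the domains $\Omega_k$ have models of bounded order, with at most as many nodes as there are flexible pieces.
\end{thm}

\begin{proof}
Take $F$ from Proposition \ref{target} and $f_k$ from Proposition \ref{approx}. The poles of $f_k$ are among the $P_v$, so $f_k$ is holomorphic on $\overline\Omega_k$, and $\deg f_k\leq\deg\Delta$. Since $\lambda$ is real, \eqref{tangency} holds on every boundary neck.

Apply Proposition \ref{jordan} to $\hat f_k$ on each cluster with boundary. For large $k$, the map $f_k$ sends each boundary curve of $\Omega_k$ injectively onto a Jordan curve. Exactly one of these is positively oriented, and it comes from the root. By Lemma \ref{argument}, $f_k$ is univalent on $\Omega_k$, and Theorem \ref{dictionary} applies.
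\end{proof}

\section{Counting the nodes}\label{count_sec}

We keep the setting of Section \ref{limit_sec}. The \emph{weight} of an essential piece $v$ is minus the Euler characteristic of $v\cup\iota v$, with the marked points and their mirror images removed. The weights are positive integers with sum $2n-4$, and a sphere has weight at least $2$.

\begin{prop}\label{count}
In Construction \ref{setup} we can arrange that there are at most $2n-4$ flexible pieces. If $n\geq4$, we can arrange that there are at most $2n-5$, unless there are $2n-4$ essential pieces and all of them lie in one cluster.
\end{prop}

\begin{proof}
Declare every auxiliary piece other than the root to be rigid, with embedding $1/w$. If all essential pieces are spheres, there are at most $n-2$ of them, and the root is auxiliary. This gives at most $n-1$ flexible pieces, which proves both claims in this case.

Otherwise choose a root made of essential pieces, and let the essential pieces be the flexible ones. There are at most $2n-4$ of them. If there are exactly $2n-4$, each has weight $1$. Its double is then a sphere with three marked points or a torus with one. So the piece is one of the following:
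\begin{enumerate}[label=(\alph*)]
\item a disc with three boundary marked points;
\item a disc with one boundary marked point and one interior marked point;
\item an annulus with one boundary marked point.
\end{enumerate}

Suppose that a cluster $C$ other than the root consists of essential pieces. Its entry lies on a piece $u$ of type (b), which is attached to the rest of $C$ by a single boundary pair. Embed the rest of $C$ by Proposition \ref{embed}. Map $u$ conformally onto a small round disc that touches the image from outside, in a strict contact at the required point. Then move the entry to $\infty$ by a M\"obius map. With this embedding we may declare $u$ rigid, which leaves $2n-5$ flexible pieces.
\end{proof}

In the remaining case we save a node by placing a double pole inside a neck, where it serves two pieces at once.

\begin{prop}\label{last_case}
Let $n\geq5$, and suppose that there are $2n-4$ essential pieces, all in one cluster. Along a subsequence, the domains $\Omega_k$ have models of bounded order with at most $2n-5$ nodes.
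\end{prop}

\begin{proof}
Take this cluster as the root. Its pieces are of types (a), (b), (c), and its boundary pairs are the edges of a connected graph with at least six vertices.

\emph{Step 1: choosing the neck.} Delete the pieces of types (b) and (c), and the pieces of type (a) that carry a loop. Each of these hangs from the rest by a single edge, so what remains is connected and has no loops. If it had at most one vertex, the original graph would have at most four. Otherwise, suppose that all its edges were multiple. Since degrees are at most three, it would have exactly two vertices, and again the original graph would have at most four. So there are two pieces $u,v$ of type (a), without loops, which are joined by exactly one boundary pair $(p,p')$. We call this pair, and its neck, \emph{special}.

\emph{Step 2: the embedding.} Draw the root as in Proposition \ref{embed}, with $u$ and $v$ drawn as round discs, and each piece of type (c) as a small round annulus of the correct modulus. Approximate the other boundary curves by analytic ones, keeping the $2$-jets at the contact points. Pieces of types (a) and (b) have at most three boundary marked points. So each piece can be mapped conformally onto its drawing, with the marked points going to the contact points. This gives an embedding $\Phi$, which extends with degree one to the doubles of $u$ and $v$.

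Compose $\Phi$ with a M\"obius map so that the special contact is at $\infty$ and $0$ is not in the image. After scaling we have, at $p$ and $p'$ respectively,
\[ z\Phi=1+\alpha z+\cdots,\qquad \lambda w\Phi=1+\beta w+\cdots,\qquad\text{with }\lambda<0. \]
The strict contact condition for $1/\Phi$ reads $\gamma:=\im(\beta/\lambda-\alpha)>0$.

\emph{Step 3: the linear spaces.} Let $t_k$ be the parameter of the special neck, and put
\[ s_k:=\sqrt{|\lambda|t_k},\qquad q_k:=s_k(1-i\gamma s_k),\qquad \lambda_k:=-q_k^2/t_k. \]
Then $\lambda_k=\lambda(1-2i\gamma s_k)+O(t_k)$. The point $z=q_k$ of the special neck lies in $\iota\Omega_k$, because $\gamma>0$. On this neck the function
\[ \pi_k:=z-2q_k+\lambda_kw=(z-q_k)^2/z \]
has a double zero at $q_k$ and no other zero.

Let the auxiliary pieces be rigid. Let the essential pieces other than $u$ and $v$ be flexible, so that $\Delta$ is supported on $2n-6$ points. We change Notation \ref{spaces} at the special pair only. In $L_k$ we allow a double pole at $q_k$, and drop the condition on $B'(0)$. In $L_\infty$ we allow simple poles at $p$ and $p'$, and replace \eqref{bdry} by the single condition
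\begin{equation}\label{special} (zF)(p)=(\lambda wF)(p'). \end{equation}

Propositions \ref{target}, \ref{dimension} and \ref{approx} remain true, for the following reasons.
\begin{itemize}
\item In Proposition \ref{target} we put $F=\Phi$ on the doubles of $u$ and $v$. On the root, $F$ now has poles at $p$ and $p'$, and omits $0$.
\item In Proposition \ref{dimension} both counts increase by $3$. We solve \eqref{special} first, on the doubles of $u$ and $v$. These contain no exits, and by Step 1 every other boundary pair has a point on a flexible piece.
\item In Proposition \ref{approx} we apply Remark \ref{laurent} on the special neck to the holomorphic function $\pi_kf_k$. Its limits on the two sides are $zF$ and $\lambda wF$, which gives \eqref{special}.
\end{itemize}
We obtain $f_k\in L_k$ with $\hat f_k\to F$. Each $f_k$ is holomorphic on $\overline\Omega_k$, has bounded degree, and has at most $2n-5$ poles.

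\emph{Step 4: univalence.} On a truncation of the special neck, $\pi_kf_k$ is close to $1$. So there we may write
\[ \frac1{\pi_kf_k}=c_k+A_k(z)+B_k(w),\qquad c_k\to1,\quad A_k'(0)\to-\alpha,\quad B_k'(0)\to-\beta. \]
Multiply by $\pi_k$. The Laurent coefficients of $z$ and of $w$ in $1/f_k$ are
\[ c_k-2q_kA_k'(0)+O(t_k)\qquad\text{and}\qquad\lambda_kc_k-2q_kB_k'(0)+O(t_k). \]
The second divided by the first is $\lambda_k+2s_k(\beta-\lambda\alpha)+o(s_k)$. Its imaginary part is
\[ -2\lambda\gamma s_k+2\lambda\gamma s_k+o(s_k)=o(\sqrt{t_k}). \]
So $1/f_k$ satisfies \eqref{tangency} on the special neck. By Remark \ref{invariance} it does so on the other boundary necks too.

For large $k$, the function $f_k$ has no zeros on $\overline\Omega_k$. We have just seen this on the truncated special neck. On the other truncated necks, and on the auxiliary pieces, $f_k$ is close to a value of $F$ at a marked point of the root, which is not zero. Elsewhere $f_k$ converges uniformly to $F\neq0$. Thus $1/f_k$ is holomorphic on $\overline\Omega_k$.

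Proposition \ref{jordan}, applied to $1/f_k$ on the root, gives Jordan curves of which exactly one is positively oriented. Each auxiliary piece contributes a small negatively oriented Jordan curve under $f_k$, near a non-zero point, and hence also under $1/f_k$. By Lemma \ref{argument}, $1/f_k$ is univalent on $\Omega_k$. So $f_k$ is univalent there as well, and Theorem \ref{dictionary} applies.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thmA}.}
Part (2) is contained in Proposition \ref{lower}. If part (1) failed, there would be $n$-connected domains $\Omega_k$ such that $\Omega_k$ has no model with at most $2n-5$ nodes and order at most $k$. Pass to a subsequence as in Theorem \ref{compactness}. Either Proposition \ref{count} and Theorem \ref{models} apply, or Proposition \ref{last_case} does. In both cases a further subsequence has models of bounded order with at most $2n-5$ nodes, which is a contradiction. \qed

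\vspace{2mm}
The same argument, using only the first claim of Proposition \ref{count}, gives $\nu(n)\leq2n-4$ for $n=3,4$.

\end{document}
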